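\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\ep}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cJ}{\mathcal J}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{Asymptotically Optimal Reservoir Surrogates\\ of Hall-effect Thruster Oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reservoir computers have been used to predict the breathing-mode signals of a Hall-effect thruster and to infer some sensors from others, but it is not known how close they come to the best possible accuracy. We answer this for a model in which the sensors follow unknown analytic waveforms of one or more weakly diffusing phases, in Gaussian noise. We construct a contracting reservoir, trained on one noisy record, whose error is asymptotically that of the best estimator that knows the system, including the constant. This holds for both prediction and inference. With $q$ phases and phase jitter of order $\ep$ per sample, a training length $M\gg\ep^{-1}\log^q(1/\ep)$ is sufficient, and for inference it is necessary. Every linear surrogate has asymptotically at least $\sqrt2$ times the mean-square inference error, and every network with a fixed forgetting rate is worse by an unbounded factor. The results are theoretical and have not been tested on thruster data.
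\end{abstract}

\section*{Nomenclature}
\begin{center}
\begin{tabular}{llll}
$M$ & = number of training samples & $\theta,\omega$ & = phases and frequencies\\
$D$ & = number of sensors & $\ep^2Q$ & = phase-jitter covariance\\
$S$ & = sensors available after training & $\Sigma$ & = sensor-noise covariance\\
$q$ & = number of phases & $h,a_k$ & = waveform and its harmonics\\
$H$ & = prediction horizon & $J$ & = phase information per sample\\
$K$ & = harmonic cutoff & $\ep P$ & = optimal phase-error covariance\\
$L$ & = block length & $r,\gamma$ & = reservoir nodes and leak rates\\
$\Lambda$ & = $\log(1/\ep)$ & $R,\cR$ & = actual and optimal error
\end{tabular}
\end{center}

\section*{Declarations}
No experiments or simulations were performed. The only empirical numbers used are those published in Table~1 of \cite{Wong}.

\section{Introduction}

The breathing mode of a Hall-effect thruster (HET) appears in many diagnostics at once, so one signal carries information about the others. Eckhardt et al.\ (2019) used attractor reconstruction to map between such signals \cite{Eckhardt}, and Ito et al.\ (2023) predicted discharge current with an echo state network \cite{Ito}. Wong, Greve and Eckhardt (2024) trained one reservoir computer (RC) on nine sensors \cite{Wong}. It predicted all of them, and it inferred eight from the cathode current. Their evidence is empirical, and they note that the hyper-parameters lack a rigorous basis. Later work includes forecasting by topological data assimilation \cite{Chumley} and the separation of plume signals into a repeatable waveform of the breathing phase and a residual \cite{Peng}.

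RC methods have also advanced. The reservoir observer of Lu et al.\ \cite{Lu} has been refined empirically \cite{Liu} and linked to classical observers \cite{Saqib,Bizyaeva}. Bizyaeva et al.\ (2026) bound the forecast error for noise-free measurements, given the accuracy of the readout, and their bound grows exponentially with the horizon \cite{Bizyaeva}. Abbajee et al.\ (2026) give multistep bounds that can be computed when the system is known \cite{Abbajee}. Statistical guarantees are available for weakly dependent or ergodic data \cite{Gonon,Kachaiev}. These results cover broader classes of systems than ours. They do not identify the smallest achievable error for an oscillating thruster or the data needed to reach it.

The closest mathematical work concerns phase tracking. For a known model, small-noise optimality of phase-locked loops and extended Kalman filters is classical \cite{Viterbi,Picard}, as are the accompanying information bounds \cite{BZ,GL}. Parker and Anderson (1990) designed an extended Kalman filter for unknown harmonics \cite{Parker}. Without phase noise, the estimation of an unknown period and waveform is well understood \cite{Hall,Castillo}. With both a hidden random phase and an unknown waveform, Dahlhaus et al.\ proved identifiability and proposed a particle algorithm \cite{Dahlhaus}. Kutoyants (2023) proved efficiency of an adaptive filter in a parametric linear model \cite{Kutoyants}.

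In this work, we build an RC surrogate that performs both tasks of \cite{Wong} with asymptotically the smallest possible error. The waveforms, frequencies, noise covariances and number of phases are all learned from the record. We also find the exact order of the training length and prove gaps to the usual alternatives. To our knowledge these three results are new. Linear reservoirs with nonlinear decoders \cite{Bizyaeva} and reservoirs of oscillators \cite{Powanwe} are existing ideas.

\section{Data Preparation}

Training uses one record of $M$ consecutive samples $y_m\in\mathbb R^D$, called the \textit{measurement window}. Time is counted in samples. The user supplies a small number $\ep$, the order of magnitude of the random phase change per sample. It need only be correct up to a constant factor, since the actual jitter is estimated. We write $\Lambda=\log(1/\ep)$ and discard any samples beyond the first $\ep^{-3}$.

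Let $L$ be the smallest odd integer with $L\ge1/\ep$. The record is cut into as many consecutive blocks of length $L$ as it holds, numbered $b=0,\dots,n$, with centers $t_b$. The spectrum of block $b$ is
\begin{equation}
F_b(\nu)=\frac1L\sum_{|s|<L/2}y_{t_b+s}\,e^{-\ii\nu s}.
\end{equation}
Performance is measured in a \textit{prediction window}. This is an independent run of the same system in which only a set $S$ of sensors is read. A subscript $S$ or $d$ restricts a vector or matrix to those sensors.

\section{Problem Statement and Proposed Approach}

We model the measurements by
\begin{equation}\label{eq:model}
\theta_m=\theta_{m-1}+\omega+\ep\xi_m,\qquad y_m=h(\theta_m)+\eta_m,\qquad h(\theta)=\sum_{k\in\Z^q}a_ke^{\ii k\cdot\theta}.
\end{equation}
The phase $\theta_0$ is uniform on the torus $(\mathbb R/2\pi\Z)^q$. It and the noises $\xi_m\sim N(0,Q)$ and $\eta_m\sim N(0,\Sigma)$, $m\in\Z$, are independent. Phase paths are lifted to $\mathbb R^q$ when they are averaged. Unless stated otherwise, $Q$ and $\Sigma$ are positive definite.

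With $Q=0$, this is the deterministic problem of \cite{Wong} on a limit cycle ($q=1$) or a quasi-periodic torus. Phase diffusion is the standard description of an oscillator under weak random forcing \cite{Demir}. Below, $c$ and $C$ are positive constants independent of $\ep$, and $|k|$ is the maximum norm. We assume:
\begin{itemize}
\item[(A1)] The waveform is real analytic: $|a_k|\le Ce^{-c|k|}$.
\item[(A2)] $|e^{\ii k\cdot\omega}-1|\ge c|k|^{-C}$ for $k\neq0$. This holds for almost every $\omega$.
\item[(A3)] The set $\{k:a_{k,S}\ne0\}$ generates $\Z^q$. Otherwise the sensors in $S$ cannot determine the phase.
\end{itemize}

An estimate $\hat y$ of sensor $d$ at horizon $H\ge0$ is a function of $(y_{m,S})_{m\le0}$ in the prediction window. Its error is
\begin{equation}
R=\E\,|\hat y-h_d(\theta_H)|^2,
\end{equation}
with the training record held fixed. \textit{Inference} is the case $H=0$ and \textit{prediction} is the case $H\ge1$.

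Let $h'$ be the Jacobian of $h$. The phase information in one sample and its average over the torus are
\[
\cJ(\theta)=h_S'(\theta)^\top\Sigma_S^{-1}h_S'(\theta),\qquad J=\sum_ks_k\,kk^\top,\qquad s_k=a_{k,S}^*\Sigma_S^{-1}a_{k,S}.
\]
By (A3), $J$ is positive definite. Simultaneous diagonalization gives vectors $u_l$ and numbers $\mu_l>0$, $l=1,\dots,q$, with
\begin{equation}\label{eq:diag}
u_l^\top Ju_{l'}=\delta_{ll'},\qquad Q=\sum_l\mu_l^2u_lu_l^\top,\qquad P:=\sum_l\mu_lu_lu_l^\top .
\end{equation}
Then $\sum_lu_lu_l^\top=J^{-1}$, and $P$ is the positive definite solution of $PJP=Q$. We will show that the best achievable error is asymptotically
\begin{equation}\label{eq:opt}
\cR=\sum_k|a_{k,d}|^2\Big(1-e^{-k^\top(\ep P+\ep^2HQ)k}\Big).
\end{equation}

All limits are as $\ep\to0$. We write $X=\Ot(\alpha)$ if, for some $C$, the probability that $|X|>\alpha\Lambda^C$ is smaller than every power of $\ep$, uniformly in the indices involved. Polynomially many such bounds hold simultaneously. A centered, conditionally Gaussian variable with standard deviation $\Ot(\alpha)$ is $\Ot(\alpha)$. The harmonic cutoff always satisfies
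\[
K/\Lambda\to\infty,\qquad K\le\Lambda^2,
\]
so the harmonics beyond $K$ are smaller than every power of $\ep$.

Two averaging facts are used repeatedly. First, for $0\le\rho<1$,
\begin{equation}\label{eq:avg}
\Big|\sum_{j\ge0}\rho^j\big[\cJ(\theta_0-j\omega)-J\big]\Big|\le C .
\end{equation}
To see this, sum the geometric series for each Fourier mode, and use $|1-\rho e^{\ii\alpha}|\ge|1-e^{\ii\alpha}|/2$ with (A1) and (A2). The bound also holds with $\E[\cJ(\theta_{-j})\mid\theta_0]$ in place of $\cJ(\theta_0-j\omega)$, since this only reduces $\rho$ in each mode. The second fact isolates one harmonic.

\begin{lemma}\label{lem:demod}
Let deterministic weights $w_s$ vanish for $|s|>\Lambda^2/\ep$ and satisfy $\sum_s|w_s-w_{s-1}|=O(\ep)$. Put $\mathcal F(\nu)=\sum_sw_se^{-\ii\nu s}h(\theta_{m+s})$.
\begin{itemize}
\item[(i)] Simultaneously for all $\nu$ and $k$, harmonic $k$ contributes at most $(1+|k|)|a_k|\,\Ot(\ep)/|e^{\ii k\cdot\omega}-e^{\ii\nu}|$ to $\mathcal F(\nu)$. If $|k|\le\Lambda^2$ and $\nu$ is within $\sqrt\ep$ of $k\cdot\omega$, all other harmonics together contribute $\Ot(\ep)$.
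\item[(ii)] If also $w_s\ge0$, $\sum_sw_s=1$, $|k|\le\Lambda^2$ and $\omega'=\omega+\Ot(\ep^{3/2})$, then
\[
\mathcal F(k\cdot\omega')=a_ke^{\ii k\cdot\bar\theta}+\Ot(\ep),\qquad\bar\theta=\sum_sw_s(\theta_{m+s}-s\omega').
\]
\end{itemize}
\end{lemma}

\begin{proof}
We have $\sum_s|w_s|=\Ot(1)$, so the sequence $w_se^{\ii k\cdot(\theta_{m+s}-s\omega)}$ has total variation $(1+|k|)\Ot(\ep)$. Summation by parts gives the first claim. By (A2), the frequencies $k\cdot\omega$ with $|k|\le\Lambda^2$ are at least $\Lambda^{-C}$ apart, and the higher harmonics are negligible. This gives the second claim. For (ii), only harmonic $k$ remains. Expand it in $\theta_{m+s}-s\omega'-\bar\theta=\Ot(\sqrt\ep)$. The linear term sums to zero and the remainder is $\Ot(\ep)$.
\end{proof}

\section{Reservoir Computing}

The surrogate has the four phases used in \cite{Wong}: listening, training, predicting and inferring. The \textit{training phase}, described in the next section, returns estimates $\hat\omega$, $\hat Q$, $\hat\Sigma$ and $\hat a_k=\overline{\hat a_{-k}}$ for $|k|\le K$. It does not depend on $S$, so the loss of a sensor requires no retraining. Let $\hat h$, $\hat J$ and $\hat P$ be the corresponding plug-in quantities. In this section, $u_l$ and $\mu_l$ come from \eqref{eq:diag} applied to $\hat J$ and $\hat Q$.

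In the \textit{listening phase}, the sensors drive $q(2K+1)^q$ damped oscillators:
\begin{equation}\label{eq:listen}
r_{lk}(m)=(1-\gamma_l)e^{\ii k\cdot\hat\omega}\,r_{lk}(m-1)+\gamma_l\,v_k^*y_{m,S},\qquad\gamma_l=\ep\mu_l,\qquad v_k=\hat\Sigma_S^{-1}\hat a_{k,S}.
\end{equation}
No output is fed back, so the reservoir synchronizes from every initial state. We start it in the infinite past. A bounded initial state and a warm-up of at least $\Lambda^2/\ep$ samples change the nodes by less than any power of $\ep$, which does not affect the proofs.

In the \textit{inferring phase}, form $\Phi_l(\vartheta)=\operatorname{Re}\sum_{|k|\le K}r_{lk}e^{-\ii k\cdot\vartheta}$, let $\vartheta^\circ$ maximize $\Phi_1$, and decode the phase as
\begin{equation}\label{eq:decode}
\hat\theta=\vartheta^\circ+\sum_lu_lu_l^\top\nabla\Phi_l(\vartheta^\circ).
\end{equation}
The correction gives each direction $u_l$ its own memory length. It vanishes when $q=1$. The inferred measurements are $\hat h(\hat\theta)$.

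In the \textit{predicting phase}, the features $e^{\ii k\cdot\hat\theta}$ evolve autonomously and are read out linearly:
\begin{equation}\label{eq:predict}
\hat y=\sum_{|k|\le K}\hat a_{k,d}\,\hat z_k^H\,e^{\ii k\cdot\hat\theta},\qquad\hat z_k=\exp\!\big(\ii k\cdot\hat\omega-\tfrac12\ep^2k^\top\hat Qk\big).
\end{equation}

The next lemma describes the decoded phase at time $0$. Write $\delta^2=\sum_{|k|\le K}|\hat a_k-a_k|^2$.

\begin{lemma}\label{lem:phase}
Suppose the estimates are deterministic, $cI\preceq\hat Q\preceq CI$, and
\begin{equation}\label{eq:crude}
\hat a_k-a_k=\Ot(\sqrt\ep),\qquad\hat\Sigma-\Sigma=\Ot(\sqrt\ep),\qquad\hat\omega-\omega=\Ot(\ep^{3/2}).
\end{equation}
Then, for any $Q\succeq0$,
\[
\hat\theta-\theta_0=Z+\beta+\Ot(\ep),
\]
where $\beta$ is deterministic and $|\beta|\le C(\delta+|\hat\omega-\omega|/\ep)$. Given $\theta_0$, the vector $Z$ is centered Gaussian with covariance $O(\ep)$. If $\hat Q\to Q$, this covariance is $\ep P+o(\ep)$, uniformly in $\theta_0$.
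\end{lemma}

\begin{proof}
We have $\hat J=J+\Ot(\sqrt\ep)$ and $\gamma_l\asymp\ep$. Unroll \eqref{eq:listen} with the weights $w_{lj}=\gamma_l(1-\gamma_l)^j$, whose tail beyond $\Lambda^2/\ep$ is negligible. Lemma~\ref{lem:demod}(ii) gives
\begin{align}
r_{lk}&=v_k^*a_{k,S}\,e^{\ii k\cdot(\theta_0+\lambda_l)}+\sum_{j\ge0}w_{lj}e^{\ii jk\cdot\hat\omega}\,v_k^*\eta_{-j,S}+\Ot(\ep),\label{eq:node}\\
\lambda_l&=-\ep\sum_{j\ge0}(1-\gamma_l)^{j+1}\xi_{-j}+\frac{1-\gamma_l}{\gamma_l}(\hat\omega-\omega).\nonumber
\end{align}
Both $\lambda_l$ and the noise sum are $\Ot(\sqrt\ep)$. Hence $\Phi_l(\theta_0+t)$ is within $\Ot(\sqrt\ep)$ of $\Psi(t)=\sum_ks_k\cos(k\cdot t)$ in the $C^3$ norm.

By (A3), $\Psi$ has its only global maximum at $t=0$, with Hessian $-J$. Therefore $t^\circ=\vartheta^\circ-\theta_0$ lies in a neighborhood of $0$ where $|\nabla\Psi(t)|\ge c|t|$. Since $\nabla\Phi_1(\vartheta^\circ)=0$, we get $t^\circ=\Ot(\sqrt\ep)$. Taylor expansion gives $\nabla\Phi_l(\vartheta^\circ)=\nabla\Phi_l(\theta_0)-\hat Jt^\circ+\Ot(\ep)$. Because $\sum_lu_lu_l^\top\hat J=I$, the term $t^\circ$ cancels in \eqref{eq:decode}:
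\[
\hat\theta-\theta_0=\sum_lu_lu_l^\top\nabla\Phi_l(\theta_0)+\Ot(\ep).
\]

Multiplying \eqref{eq:node} by $-\ii ke^{-\ii k\cdot\theta_0}$ and summing over $k$ gives
\[
\nabla\Phi_l(\theta_0)=\beta_0+\hat J\lambda_l+\sum_{j\ge0}w_{lj}\,h_S'(\theta_0-j\omega)^\top\Sigma_S^{-1}\eta_{-j,S}+\Ot(\ep).
\]
Here the estimates in the Gaussian sum were replaced by true values, which costs $\Ot(\ep)$ by \eqref{eq:crude}. Since $a_{k,S}^*\hat\Sigma_S^{-1}a_{k,S}$ is even in $k$, the constant term is
\[
\beta_0=-\ii\sum_{|k|\le K}k\,(\hat a_{k,S}-a_{k,S})^*\hat\Sigma_S^{-1}a_{k,S},\qquad|\beta_0|\le C\delta .
\]
Put $V=I-\ep\hat P\hat J$, so that $V^j=\sum_l(1-\gamma_l)^ju_lu_l^\top\hat J$. Collecting the deterministic terms in $\beta$ yields the stated expansion with
\[
Z=\ep\sum_{j\ge0}V^j\big[\hat P\,h_S'(\theta_0-j\omega)^\top\Sigma_S^{-1}\eta_{-j,S}-\xi_{-j}\big].
\]
By \eqref{eq:avg},
\[
\Cov(Z\mid\theta_0)=\ep^2\sum_{j\ge0}V^j(\hat PJ\hat P+Q)(V^j)^\top+O(\ep^2)=O(\ep).
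\]
If $\hat Q\to Q$, the middle factor is $2\hat Q+o(1)$ and $\hat P\to P$. The covariance is then
\[
\sum_l\frac{2\ep^2\mu_l^2}{1-(1-\gamma_l)^2}\,u_lu_l^\top+o(\ep)=\ep P+o(\ep).\qedhere
\]
\end{proof}

\section{Implementation Details}

Training has three steps. If a step is undefined, or if the $\hat Q$ used in \eqref{eq:listen} is not positive definite, the surrogate outputs zero. In our results this has vanishing probability.

\textit{Step 1: spectral lines.} Take the maximizer $\nu_1$ of $|F_0|$, remove the open arc of radius $\sqrt\ep$ around it, and repeat while the maximum exceeds $1/\Lambda$. A \textit{labeling} assigns to the peaks $\nu_j$ vectors $\tilde k_j\in\Z^{\tilde q}$ that generate $\Z^{\tilde q}$ and satisfy
\[
|\tilde k_j|\le\Lambda,\qquad\min_{\tilde\omega}\max_j\big|e^{\ii\tilde k_j\cdot\tilde\omega}-e^{\ii\nu_j}\big|\le\ep .
\]
Among labelings with the smallest $\tilde q$, choose one minimizing $\sum_j|F_0(\nu_j)|\,|\tilde k_j|$, and let $\tilde\omega$ attain the minimum above. For a single breathing mode, this just finds the fundamental frequency.

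\textit{Step 2: block phases.} Choose integer vectors $p_j$ with $\sum_jp_j\tilde k_j^\top=I$ that minimize $\sum_j|p_j|/|F_0(\nu_j)|$. For $b=1,\dots,n$, put
\[
\vartheta_b=\sum_jp_j\arg\big[F_0(\nu_j)^*F_b(\tilde k_j\cdot\tilde\omega)\big].
\]
For $1\le b<n$, let $\Delta_b$ be $\vartheta_{b+1}-\vartheta_b-L\tilde\omega$, reduced to $(-\pi,\pi]$ in each coordinate. Let $\bar\Delta$ be the mean of the $\Delta_b$.

\textit{Step 3: weights.} Set
\begin{gather*}
\hat\omega=\tilde\omega+\frac{\bar\Delta}{L},\qquad\hat a_k=\frac1n\sum_{b=1}^nF_b(k\cdot\tilde\omega)\,e^{-\ii k\cdot\vartheta_b},\\
\hat Q=\frac1{\ep^2L(n-1)}\sum_{|b-b'|\le1}(\Delta_b-\bar\Delta)(\Delta_{b'}-\bar\Delta)^\top .
\end{gather*}
Let $\hat\Sigma$ be the mean outer product of the residuals $y_{t_b+s}-\hat h(\vartheta_b+s\tilde\omega)$, $b\ge1$. The lag-one terms in $\hat Q$ cancel the sensor noise, a device from volatility estimation \cite{Zhou}.

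The data determine the phase only up to a change $\theta\mapsto U^\top\theta+\phi$, where $U$ is an integer matrix of determinant $\pm1$. Such a change alters neither the law of the measurements nor $\cR$.

\begin{lemma}\label{lem:train}
Let $Q\succeq0$ and $10/\ep\le M\le\ep^{-3}$. Outside an event of probability smaller than every power of $\ep$, we have $\tilde q=q$. After a change of phase coordinates, with $U$ in a fixed finite set, the estimates satisfy \eqref{eq:crude} and
\[
\delta^2=O_P(K^q/M)+\Ot(\ep^2),\qquad\hat\omega-\omega=O_P(\ep/\sqrt M).
\]
If $M\ep\to\infty$, then $\hat Q-Q\to0$ in probability.
\end{lemma}

\begin{proof}
\textit{Peaks.} The noise parts of $F_0$ and $F_0'/L$ are $\Ot(\sqrt\ep)$ uniformly in $\nu$, by a union bound on a grid of spacing $\ep^2$. By Lemma~\ref{lem:demod}(i), every $\nu$ above the threshold is within $\Ot(\ep)$ of a line $k\cdot\omega$ with $|k|\le\Lambda^2$. For $|u|\le\sqrt\ep$, the same lemma with weights $1/L$ and $s/L^2$ gives
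\[
F_0(k\cdot\omega+u)=a_ke^{\ii k\cdot\theta_{t_0}}\mathcal D(u)+\mathcal E(u),\qquad\mathcal D(u)=\frac{\sin(Lu/2)}{L\sin(u/2)},\qquad|\mathcal E|+\frac{|\mathcal E'|}L=\Ot(\sqrt\ep).
\]
So each line yields at most one peak, which maximizes $|F_0|$ near that line. Every line with $|a_k|\ge2/\Lambda$ is found. Every line found has $|a_k|\ge1/(2\Lambda)$, and hence $|k|=O(\log\Lambda)$.

At a peak, $|\mathcal D(u)|\ge1-\Ot(\sqrt\ep)$. Thus $Lu=o(1)$ and $|\mathcal D'(u)|\ge cL^2|u|$. The condition $\operatorname{Re}(F_0^*F_0')=0$ gives $|a_k|^2|\mathcal D\mathcal D'|=\Ot(L\sqrt\ep)$, so $u=\Ot(\ep^{3/2})$.

\textit{Labels.} Let $k_j$ be the true harmonic at peak $j$. For small $\ep$, the $k_j$ include a fixed generating set given by (A3). They therefore form a labeling, and $\tilde q\le q$. By Cramer's rule, the linear relations among the $\tilde k_j$ are spanned by integer relations $\sum_jc_j\tilde k_j=0$ with at most $q+1$ terms and $|c_j|\le q!\Lambda^q$. Each gives $|e^{\ii\sum_jc_jk_j\cdot\omega}-1|=\Ot(\ep)$, which forces $\sum_jc_jk_j=0$ by (A2). Hence $\tilde k_j\mapsto k_j$ extends to a surjective homomorphism $U:\Z^{\tilde q}\to\Z^q$. It follows that $\tilde q=q$ and $\det U=\pm1$.

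The true labeling has cost $O(1)$. The chosen labels of the fixed generating set are therefore bounded, and $U$ lies in a finite set. Change coordinates so that $\tilde k_j=k_j$. The mismatch at $\omega$ is $\Ot(\ep^{3/2})$, so the same is true at $\tilde\omega$. The generating set then gives $\tilde\omega-\omega=\Ot(\ep^{3/2})$ modulo $2\pi$. It also shows that the cost in Step 2 is $O(1)$. So $\sum_j|p_j|=O(1)$, and $|a_{k_j}|\ge c$ whenever $p_j\neq0$.

\textit{Block phases.} Let $\bar\theta_b$ be the mean phase in block $b$, and put
\[
\zeta_{bk}=e^{-\ii k\cdot\bar\theta_b}\frac1L\sum_{|s|<L/2}\eta_{t_b+s}e^{-\ii sk\cdot\tilde\omega}.
\]
Lemma~\ref{lem:demod}(ii) gives $F_b(k\cdot\tilde\omega)=e^{\ii k\cdot\bar\theta_b}(a_k+\zeta_{bk})+\Ot(\ep)$. Linearizing the argument, we obtain modulo $2\pi$
\begin{equation}\label{eq:block}
\vartheta_b=\bar\theta_b+\phi+e_b+\rho_b,\qquad e_b=\sum_jp_j\frac{\operatorname{Im}(a_{k_j}^*\zeta_{bk_j})}{|a_{k_j}|^2},\qquad\rho_b=\Ot(\ep).
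\end{equation}
The offset $\phi=\sum_jp_j\arg[F_0(\nu_j)^*a_{k_j}]$ does not depend on $b$, and we absorb it into the coordinates. Given block $0$ and the whole phase path, the pairs $(\zeta_{bk},e_b)$ are centered Gaussian, independent across $b\ge1$, with variances $O(\ep)$.

\textit{Waveform and noise.} From \eqref{eq:block},
\[
\hat a_k-a_k=\frac1n\sum_{b=1}^n\big[\zeta_{bk}-\ii(k\cdot e_b)a_k\big]+\Ot(\ep).
\]
The average is conditionally Gaussian with variance $O(1/M)$, uniformly in $k$. This proves the bounds on $\hat a_k$ and $\delta$. Each residual equals $\eta_{t_b+s}+\Ot(\sqrt\ep)$. Bernstein's inequality for the sample covariance of $\eta$ then gives the bound on $\hat\Sigma$.

\textit{Frequency and diffusion.} Put $\chi_b=\bar\theta_{b+1}-\bar\theta_b-L\omega$ and $X_b=\chi_b+e_{b+1}-e_b$. Then
\[
\Delta_b=L(\omega-\tilde\omega)+X_b+\rho_{b+1}-\rho_b,
\]
since the right side is $\Ot(\sqrt\ep)$ and no wrapping occurs. The sum over $b$ telescopes:
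\[
(n-1)L(\hat\omega-\omega)=\big[\bar\theta_n-\bar\theta_1-(n-1)L\omega\big]+(e_n-e_1)+\Ot(\ep).
\]
The two Gaussian terms have standard deviations $O(\ep\sqrt M)$ and $O(\sqrt\ep)$. As $M\ep\ge10$, both bounds on $\hat\omega$ follow.

Finally, expand $\sum_{|b-b'|\le1}X_bX_{b'}^\top$. The $\chi_b$ are centered Gaussian, 1-dependent and independent of block $0$. Their part has mean $\Cov(\sum_b\chi_b)=\ep^2L(n-1)Q+O(\ep)$. Given block $0$ and the phases, the mixed part has mean zero, and the $e$ part has mean $\Cov(e_n-e_1)=O(\ep)$. Each part has $O(n)$ terms with second moments $O(\ep^2)$ and a bounded range of dependence, conditionally so for the last two. Each therefore fluctuates by $O_P(\ep\sqrt n)$. Centering changes the sum by $O_P(\ep\sqrt n)$, and the $\rho_b$ change it by $n\Ot(\ep^{3/2})$. Hence $\hat Q-Q=O_P(n^{-1/2})+\Ot(\sqrt\ep)$.
\end{proof}

\section{Results and Discussion}

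We now compare the surrogate with all possible estimators. Both $M$ and $H$ may depend on $\ep$. Put $H_*=\min(H,\ep^{-2})$. If $h_d$ is not constant, then \eqref{eq:opt} gives $\cR\asymp\ep+\ep^2H_*$.

\begin{theorem}\label{thm:main}
Assume (A1)--(A3), and let $h_d$ be nonconstant.
\begin{itemize}
\item[(a)] Every estimator, even one that knows $h,\omega,Q$ and $\Sigma$, has $R\ge\cR-C\ep^2$ for all $H\ge0$.
\item[(b)] Suppose $M\ep/\Lambda^q\to\infty$, and choose the cutoff with $K^q=o(M\ep)$. If $H_*=o(M)$, the trained surrogate \eqref{eq:listen}--\eqref{eq:predict} satisfies $R/\cR\to1$ in probability. If $M\ep^2\to\infty$, this covers every horizon.
\item[(c)] Suppose $M=O(\Lambda^q/\ep)$, $d\notin S$ and $H=0$. There is $c>0$ such that, for every training method and all small $\ep$, some perturbation of $h_d$ gives $R\ge(1+c)\cR$ with probability at least $c$. These perturbations tend to zero and satisfy (A1) with fixed constants. Part (b) holds along all such perturbations.
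\end{itemize}
\end{theorem}

Parts (a) and (b) share a decomposition. Let $z_k=\exp(\ii k\cdot\omega-\ep^2k^\top Qk/2)$ and
\[
g(\theta)=\E[h_d(\theta_H)\mid\theta_0=\theta]=\sum_ka_{k,d}z_k^He^{\ii k\cdot\theta},\qquad G=\E\big[\nabla g(\theta_0)^\top P\,\nabla g(\theta_0)\big].
\]
The derivatives of $g$ are bounded uniformly in $H$ and $\ep$. With $R_0=\sum_k|a_{k,d}|^2(1-|z_k|^{2H})$, the Markov property and Parseval's identity give
\begin{equation}\label{eq:split}
R=R_0+\E|\hat y-g(\theta_0)|^2,\qquad\cR=R_0+\ep G+O(\ep^2).
\end{equation}

\begin{proof}[Proof of (a)]
We use the integration by parts behind the bounds of \cite{BZ,GL}. By density in $L^2$, it suffices to treat bounded functions $\hat y$ of the last $N$ samples, uniformly in $N$. Let $u_l$ and $\mu_l$ be as in \eqref{eq:diag}, and let $V=I-\ep PJ$.

Keeping the measurements fixed, shift $\theta_0$ by a vector $v$ and each $\xi_{-j}$, $0\le j<N$, by $PJV^jv$. This shifts $\theta_{-j}$ by $V^jv$. The gradient in $v$ of the joint log-density at $v=0$ is
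\[
T=\sum_{j<N}(V^j)^\top\big[h_S'(\theta_{-j})^\top\Sigma_S^{-1}\eta_{-j,S}-JPQ^{-1}\xi_{-j}\big].
\]
Given $\theta_0$, all these terms are centered and uncorrelated. Using $JPQ^{-1}PJ=J$ and \eqref{eq:avg},
\[
\Cov(T\mid\theta_0)\preceq2\sum_{j\ge0}(V^j)^\top JV^j+CI=\sum_l\frac{2Ju_lu_l^\top J}{1-(1-\ep\mu_l)^2}+CI=\ep^{-1}P^{-1}+O(1).
\]
Let $\psi=P\nabla g(\theta_0)$ and $X=\operatorname{div}\psi+\psi^\top T$. Then $\E X^2\le G/\ep+C$. Integrate $(\hat y-g)\psi_i$ by parts along the $i$th coordinate shift and sum over $i$. There are no boundary terms, and $\hat y$ does not change under the shift, so $\E[(\hat y-g)X]=G$. Therefore
\[
\E|\hat y-g|^2\ge2\ep\,\E[(\hat y-g)X]-\ep^2\E X^2\ge\ep G-C\ep^2 .
\]
Now apply \eqref{eq:split}.
\end{proof}

\begin{proof}[Proof of (b)]
Fix a training record for which the hypotheses of Lemma~\ref{lem:phase} hold. By Lemma~\ref{lem:train}, such records have probability tending to one. Up to a negligible tail, $\hat y-g(\theta_0)$ equals
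\[
\big[g(\hat\theta)-g(\theta_0)\big]+\sum_{|k|\le K}(\hat a_{k,d}-a_{k,d})\hat z_k^He^{\ii k\cdot\hat\theta}+\sum_{|k|\le K}a_{k,d}(\hat z_k^H-z_k^H)e^{\ii k\cdot\hat\theta}.
\]
By Lemma~\ref{lem:phase}, the first term is $\nabla g(\theta_0)^\top(Z+\beta)+\Ot(\ep)$. In the second, replacing $\hat\theta$ by $\theta_0$ costs $\Ot(\ep)$, and the result has $L^2$ norm at most $\delta$. For the third, the mean value inequality gives
\[
|\hat z_k^H-z_k^H|\le C|k|^2He^{-c\ep^2H}\big(|\hat\omega-\omega|+\ep^2|\hat Q-Q|\big),
\]
and $He^{-c\ep^2H}\le CH_*$. The exceptional events are negligible in $L^2$, because $\hat y$ and $g$ are bounded and $Z$ is conditionally Gaussian. Hence
\begin{equation}\label{eq:rem}
\big\|\hat y-g(\theta_0)-\nabla g(\theta_0)^\top Z\big\|_{L^2}\le C\Big[\delta+(\ep^{-1}+H_*)|\hat\omega-\omega|+\ep^2H_*|\hat Q-Q|\Big]+\Ot(\ep).
\end{equation}
By Lemma~\ref{lem:train}, the square of the right side is
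\[
O_P\big(K^q/M+\ep^2H_*^2/M\big)+o_P(\ep^4H_*^2)+\Ot(\ep^2)=o_P(\ep+\ep^2H_*).
\]
Also $\E|\nabla g(\theta_0)^\top Z|^2=\ep G+o_P(\ep)$. By \eqref{eq:split}, $R=\cR+o_P(\cR)$.
\end{proof}

\begin{proof}[Proof of (c)]
We use Assouad's hypercube method \cite{Tsybakov}. A method may ignore samples, so we may assume $M\asymp\Lambda^q/\ep$. Let $\varphi_1,\dots,\varphi_{N_0}$ be the orthonormal real trigonometric basis with $|k|\le\Lambda$, so that $N_0\asymp\Lambda^q$. Add $\varphi_\alpha=\sum_i\alpha_i\varphi_i$ to $h_d$, where $\alpha_i=\pm M^{-1/2}$. The added coefficients are $O(\sqrt\ep)=O(e^{-|k|/2})$, so (A1) holds with fixed constants. The proofs of (a) and (b) use $h$ only through these constants, through $h_S$, and through a lower bound on one nonconstant harmonic of $h_d$. They therefore hold along the perturbations.

Let $\Pi$ be conditional expectation given $(y_{m,S})_{m\le0}$ in the prediction window, applied to functions of $\theta_0$. It does not depend on $\alpha$. The error exceeds its minimum by $\|\hat y-\Pi h_d-\Pi\varphi_\alpha\|_{L^2}^2$, where $h_d$ is the unperturbed waveform. Lemma~\ref{lem:phase} with the true parameters gives, for every $\alpha\in\mathbb R^{N_0}$,
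\[
\|\varphi_\alpha-\Pi\varphi_\alpha\|_{L^2}\le\|\varphi_\alpha(\theta_0)-\varphi_\alpha(\hat\theta)\|_{L^2}\le\Ot(\sqrt\ep)\,\|\alpha\|_2 .
\]
Thus $\|\Pi\varphi_\alpha\|_{L^2}\ge\|\alpha\|_2/2$. Let $\hat\alpha$ be the vertex of the hypercube that minimizes $\|\hat y-\Pi h_d-\Pi\varphi_{\hat\alpha}\|_{L^2}$. It is a function of the training record. By the triangle inequality, the excess error is at least $\|\hat\alpha-\alpha\|_2^2/16$. This is the number of wrong signs divided by $4M$.

Even with the training phases revealed, two vertices that differ in one sign give records with Kullback--Leibler divergence $\kappa=2(\Sigma^{-1})_{dd}$. By the Bretagnolle--Huber inequality \cite{Tsybakov}, the two error probabilities of any test between them sum to at least $e^{-\kappa}/2$. Averaging over vertices, some $\alpha$ has an expected fraction of wrong signs of at least $c_1=e^{-\kappa}/4$. That fraction is then at least $c_1/2$ with probability at least $c_1/2$. On this event the excess is at least $c_1N_0/(8M)\ge c\ep$. Part (a) and $\cR\asymp\ep$ finish the proof.
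\end{proof}

Correlations in \eqref{eq:model} persist for about $\ep^{-2}$ samples. The surrogate thus becomes optimal from a record much shorter than one correlation time, where arguments based on mixing give no information. The construction also covers the deterministic setting of \cite{Wong}.

\begin{corollary}
Let $Q=0$, assume (A1)--(A3), and take $\ep=10/M$. Use $\hat Q=I$ in \eqref{eq:listen} and \eqref{eq:decode}, and $\hat Q=0$ in \eqref{eq:predict}. Then $R=O_P(K^q/M+H^2/M^3)$, uniformly in $H\ge0$.
\end{corollary}

\begin{proof}
Repeat the proof of (b) with $R_0=0$, $\Cov(Z\mid\theta_0)=O(\ep)$ and $|\hat z_k^H-z_k^H|\le CH|k|\,|\hat\omega-\omega|$. Lemma~\ref{lem:train} gives $\hat\omega-\omega=O_P(M^{-3/2})$.
\end{proof}

These are the rates familiar from period estimation \cite{Hall,Castillo}. For this class of systems, they replace the exponential dependence on the horizon in \cite{Bizyaeva} by a polynomial one, with noise and training included.

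Theorem~\ref{thm:main} shows that no choice of network or hyper-parameters can asymptotically beat the surrogate. Several common designs are strictly worse.

\begin{proposition}\label{prop:gap}
Assume (A1)--(A3), and let $h_d$ be nonconstant.
\begin{itemize}
\item[(i)] Let $H=0$. Suppose that, for all $N$, $\hat y$ is within $C\rho^N$ in $L^2$ of a function of the last $N$ samples, with $C$ and $\rho<1$ independent of $\ep$. Then $R/\cR\ge c/\ep$.
\item[(ii)] Let $H=0$. If $\hat y$ is an affine function of the past measurements, then $\liminf R/\cR\ge\sqrt2$. If $a_{k,d}\ne0=a_{k,S}$ for some $k\ne0$, then $R/\cR\ge c/\ep$.
\item[(iii)] If $\Var\hat y=\Var h_d(\theta_0)$ and $\ep^2H\to\infty$, then $\liminf R/\cR\ge2$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) In the proof of Theorem~\ref{thm:main}(a), shift $\theta_0$ only. Then $\E X^2\le CN$ and still $\E[(\hat y-g)X]=G>0$. By the Cauchy--Schwarz inequality, every function of $N$ samples has error at least $c/N$. So $\sqrt R\ge\sqrt{c/N}-C\rho^N$, which is positive for a fixed large $N$.

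(ii) The processes $x_{k,m}=e^{\ii k\cdot\theta_m}$ are uncorrelated with one another at all lags. Each satisfies $x_{k,m}=z_kx_{k,m-1}+\iota_{k,m}$, where $\iota_k$ is white with variance $1-|z_k|^2$. If $k\neq0$ and $s_k=0$, then $x_{k,0}$ is orthogonal to the data and to constants, so $R\ge|a_{k,d}|^2$. This proves the last claim. We may now assume $s_k>0$ whenever $k\neq0$ and $a_{k,d}\neq0$.

For such $k$, let $\tau_{k,m}$ be the error of the best complex-linear estimate of $x_{k,m}$ from the present and past of $a_{k,S}x_k+\eta_S$. Let $\pi_k$ be its variance. The scalar Kalman equations are
\[
\tau_{k,m}=(1-\pi_ks_k)(z_k\tau_{k,m-1}+\iota_{k,m})-\pi_ka_{k,S}^*\Sigma_S^{-1}\eta_{m,S},\qquad\frac1{\pi_k}=\frac1{|z_k|^2\pi_k+1-|z_k|^2}+s_k .
\]
They give $\pi_k=\ep(k^\top Qk/s_k)^{1/2}+O(\ep^2)$. The error $\tau_{k,0}$ is orthogonal to its own data and to every $x_{k'}$ with $k'\ne k$. It is therefore orthogonal to $\hat y$, and $\E[h_d(\theta_0)\overline{\tau_{k,0}}]=a_{k,d}\pi_k$. For $k\ne k'$, the errors are correlated only through $\eta$. Summing a geometric series gives $\E[\tau_{k,0}\overline{\tau_{k',0}}]=O(\ep^2)$, because $e^{\ii(k-k')\cdot\omega}\neq1$.

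Take $X=\sum a_{k,d}\tau_{k,0}$ over any fixed finite set of these $k$. Then
\[
R\ge2\operatorname{Re}\E\big[(h_d(\theta_0)-\hat y)\overline X\big]-\E|X|^2=\sum|a_{k,d}|^2\pi_k-O(\ep^2).
\]
The harmonics $\pm k$ alone give $J\succeq2s_kkk^\top$. Hence $k^\top Qk=k^\top PJPk\ge2s_k(k^\top Pk)^2$, and $\pi_k\ge\sqrt2\,\ep\,k^\top Pk-O(\ep^2)$. Enlarging the finite set gives $\liminf R/\ep\ge\sqrt2\,G$, while $\cR/\ep\to G$.

(iii) Put $\sigma^2=\Var h_d(\theta_0)$. Then $\Cov(\hat y,h_d(\theta_H))=\Cov(\hat y,g(\theta_0))\le\sigma^2e^{-c\ep^2H}$. So $R\ge2\sigma^2(1-e^{-c\ep^2H})$, while $\cR\le\sigma^2$.
\end{proof}

Part (i) applies to the $\tanh$ networks of \cite{Wong,Lu} whenever their driven dynamics contract at a fixed rate, with fixed bounds on the state and readout. It does not apply if they are retuned as $\ep\to0$. Part (ii) covers linear reservoirs, Wiener filters and linear delay models of any size, once their weights are fixed.

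Part (iii) is the factor of two known in weather forecasting \cite{Leith}. It penalizes an autonomous reservoir that keeps oscillating at full amplitude after the phase is lost. The published metrics of \cite{Wong} are consistent with this effect. If an estimate has Pearson correlation PC with a signal, linear regression shows that its error is at least $(1-\mathrm{PC}^2)^{1/2}$ times that of the best constant. Their inference metrics thus bound the error of the best constant. Provided that all metrics refer to the same window, Table~\ref{tab:const} shows that their prediction is worse than a constant on five of the nine sensors. In contrast, \eqref{eq:predict} damps each harmonic as it loses coherence, and $\cR$ never exceeds the variance of the signal.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|}
\hline
Sensor & Inference PC & Inference RMSE & Prediction RMSE & Best constant\\
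\hline
Backwall & 0.184 & 10.20 & 11.86 & $\le10.4$\\
BeamDump & 0.705 & 16.31 & 24.01 & $\le23.1$\\
Ring1 & 0.267 & 9.34 & 10.78 & $\le9.7$\\
Ring3 & 0.717 & 18.64 & 39.22 & $\le26.8$\\
Ring4 & 0.775 & 17.87 & 36.59 & $\le28.4$\\
\hline
\end{tabular}
\caption{The middle three columns are quoted from \cite{Wong}. The last is the inference RMSE divided by $(1-\mathrm{PC}^2)^{1/2}$, with allowance for rounding.}\label{tab:const}
\end{table}

The theorem also gives design rules. For a single breathing mode, the spectral radius of the reservoir is $1-\ep\sqrt{QJ}$, and the inference error is
\[
\cR\sim\ep\sqrt{Q/J}\,\sum_kk^2|a_{k,d}|^2 .
\]
Among single sensors that satisfy (A3), the same one is therefore best for inferring every target. It is the one with the largest ratio $J$ of mean-square waveform slope to noise variance. A sensor that carries only independent noise leaves $J$ unchanged and does no harm to leading order, in agreement with an observation in \cite{Wong}.

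\section{Conclusion}

For oscillations with unknown analytic waveforms and weak phase diffusion, a small reservoir trained on one record predicts and infers with the smallest possible asymptotic error. The training length $M\gg\ep^{-1}\log^q(1/\ep)$ cannot be shortened for inference. The spectral radius, coupling and damping are computed from the data, and synchronization holds from every initial state. Unlike the network of \cite{Wong}, the reservoir is tuned rather than random, and a nonlinear phase decoder precedes its linear readout.

The result has limits. It is asymptotic, it requires a reservoir memory of many breathing periods, and it needs the order of magnitude of $\ep$. The model excludes chaos, amplitude fluctuations and changes of operating mode. It also assumes white sensor noise of constant variance, whereas measured residuals can be modulated by the breathing phase \cite{Peng}. How much of the proved gain is realized on a particular thruster remains to be measured.

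\end{document}
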